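\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\E}{\mathbf E}
\newcommand{\G}{\mathcal G}
\newcommand{\B}{\mathbf B}
\newcommand{\xx}{\mathsf x}
\newcommand{\yy}{\mathsf y}
\newcommand{\zz}{\mathsf z}
\newcommand{\dd}{\mathsf d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fa}{\mathfrak a}
\newcommand{\be}{\bar\eta}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
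\DeclareMathOperator{\dist}{dist}

\keywords{Hele--Shaw flow, Muskat problem, elastic interface, Dirichlet--Neumann operator, critical regularity}
\subjclass[2020]{35R35, 35Q35, 35A01, 35A02}

\begin{document}

\title{Well-Posedness of the Hele-Shaw flow with an Elastic Interface at Critical Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-phase and two-phase Hele-Shaw flows with a nonlinear elastic interface, in any dimension, with arbitrary viscosities and with or without rigid walls. We prove local well-posedness for Lipschitz graphs in $H^1$ of arbitrary slope that are sufficiently flat at small scales. This class is critical for the scaling and allows small corners. For planar flows, the result lowers the large-data threshold of Wan and Yang from $H^2$ to every $H^s$ with $s>\frac32$, and to the endpoint $H^{3/2}\cap W^{1,\infty}$. The same proof applies to the Muskat problem with surface tension and a viscosity jump, where it removes the logarithmic assumption of Chen, Hu and Nguyen. We also construct global solutions with large slopes.
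\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A viscous fluid in a porous medium, or in the gap of a Hele-Shaw cell, moves according to Darcy's law. If its free boundary resists bending, the pressure jumps across the boundary by a fourth-order geometric quantity, and the motion is governed by a nonlocal quasilinear parabolic equation of order five. This paper concerns the Cauchy problem for that equation at the regularity left invariant by its scaling.

Interfaces with bending rigidity were used by He, Lowengrub \& Belmonte \cite{HLB} to model reactive Hele-Shaw flows, and the same elastic force drives the hydroelastic waves of Plotnikov \& Toland \cite{PT}. The Cauchy theory for the Darcy problem was initiated by Wan \& Yang \cite{WY} in two dimensions. Alonso-Or\'an \& Granero-Belinch\'on \cite{AG} derived asymptotic models from a three-dimensional version and solved them in Wiener spaces.

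Let $\M$ be $\R^d$ or $\mathbb T^d=(\R/2\pi\mathbb Z)^d$, with $d\ge1$. The interface and the fluid regions are
\begin{gather*}
\Sigma_t=\{(x,\eta(t,x)):x\in\M\},\\
\Omega^-_t=\{b^-(x)<y<\eta(t,x)\},\qquad \Omega^+_t=\{\eta(t,x)<y<b^+(x)\}.
\end{gather*}
Each wall $\Gamma^\pm=\{y=b^\pm(x)\}$ is either a Lipschitz graph or empty ($b^\pm=\pm\infty$). We put $\Gamma=\Gamma^+\cup\Gamma^-$ and write $\dist(\eta,\Gamma)$ for its distance to the graph of $\eta$, which always lies between the walls. The velocities and pressures satisfy
\begin{equation}\label{Darcy}
\mu^\pm\mathbf u^\pm+\nabla_{x,y}p^\pm=-\rho^\pm g\,\mathbf e_y,\qquad \dv_{x,y}\mathbf u^\pm=0\quad\text{in }\Omega_t^\pm,
\end{equation}
and $\mathbf u^\pm$ is tangent to $\Gamma^\pm$. On $\Sigma_t$ one imposes
\begin{equation}\label{BC}
\p_t\eta=\mathbf u^\pm\cdot(-\nabla\eta,1),\qquad p^--p^+=\sigma\E(\eta),\qquad\sigma>0.
\end{equation}
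Here $\E$ is the first variation of the bending energy
\[
\mathcal W(\eta)=\frac12\int_\M\mathcal H^2\jb{\nabla\eta}\,dx,\qquad \mathcal H=\dv\frac{\nabla\eta}{\jb{\nabla\eta}},\qquad\jb q=\sqrt{1+|q|^2}.
\]
With $\Pi=I-\jb{\nabla\eta}^{-2}\nabla\eta\otimes\nabla\eta$, it reads
\begin{equation}\label{Elastic}
\E(\eta)=\dv\Big(\frac1{\jb{\nabla\eta}}\Big(\Pi\nabla\big(\jb{\nabla\eta}\mathcal H\big)-\frac12\mathcal H^2\nabla\eta\Big)\Big).
\end{equation}
For $d=1$ this is the operator of \cite{WY}, and it can be written as
\begin{equation}\label{Elastic1}
\E(\eta)=\big(a(\eta_x)\eta_{xxx}+\tfrac12a'(\eta_x)\eta_{xx}^2\big)_x,\qquad a(q)=\jb q^{-5}.
\end{equation}
In the \textbf{two-phase} problem $\mu^\pm>0$. In the \textbf{one-phase} problem $\mu^+=\rho^+=p^+=0$, and everything that refers to $\Omega^+$ or $\Gamma^+$ is omitted.

\subsection{Formulation of the problem and earlier work}
The methods available for this system come from the Muskat problem. When gravity is the only force, Nguyen \& Pausader \cite{NP} solved that problem in all subcritical Sobolev spaces, in the geometry described above. For equal viscosities and no walls, large critical data were treated by Alazard \& Nguyen \cite{AN} in $H^{3/2}\cap W^{1,\infty}$ and by Chen, Nguyen \& Xu \cite{CNX} in $C^1$. Small corners were studied in \cite{GGHP}.

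With surface tension, that is, with $-\mathcal H$ in place of $\E$, the subcritical Sobolev theory is due to Nguyen \cite{N}. For planar flows with equal viscosities and no walls, Lazar \cite{L} obtained global solutions with large slopes, and Chen, Hu \& Nguyen \cite{CHN1} treated Lipschitz data that are close to a smooth function in $\dot B^1_{\infty,\infty}$. With a viscosity jump and walls, the latter authors \cite{CHN2} reached data in $H^1$ whose gradient has modulus of continuity $|\log r|^{-\beta}$, $\beta>1$. They note that their method does not appear to close in the Lipschitz class.

For the elastic interface, Wan \& Yang \cite[Theorem 1.2]{WY} proved large-data local well-posedness for $d=1$ in $H^s$, $s\ge2$. They left the range $\frac32<s<2$ open \cite[Remark 1.1]{WY}. We know of no large-data result for this problem below $H^2$, and of none for $d\geq2$.

We use the Dirichlet--Neumann formulation of \cite{NP,N,WY}, in a form that covers both problems at once. For $f\in H^{1/2}(\M)$, let $\phi_f=(\phi_f^-,\phi_f^+)$ minimize $\sum_\pm\frac1{\mu^\pm}\int_{\Omega^\pm}|\nabla\phi^\pm|^2$ subject to $\phi^--\phi^+=f$ on $\Sigma$. In the one-phase case $\phi^+=0$. By the projection theorem the minimizer exists and its gradient is unique. Define a symmetric nonnegative operator by
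\begin{equation}\label{Gdef}
(\G(\eta)f,f')=\sum_\pm\frac1{\mu^\pm}\int_{\Omega^\pm}\nabla\phi^\pm_f\cdot\nabla\phi^\pm_{f'} .
\end{equation}
In this formula $\phi_{f'}$ may be replaced by any pair of finite energy with jump $f'$. In the notation of \cite{WY}, $\G(\eta)f=\frac1{\mu^-}G^-(\eta)(\phi_f^-|_\Sigma)$. Taking $\phi^\pm=p^\pm+\rho^\pm gy$, one finds as in \cite[Proposition 1.1]{WY} that \eqref{Darcy}--\eqref{BC} is equivalent to
\begin{equation}\label{Eq}
\p_t\eta+\mathcal N(\eta)=0,\qquad\mathcal N(\eta)=\G(\eta)P(\eta),\qquad P(\eta)=\sigma\E(\eta)+\gamma\eta,
\end{equation}
where $\gamma=g(\rho^--\rho^+)$ may have either sign. On $\R^d$, without walls and with $\gamma=0$, equation \eqref{Eq} is invariant under $\eta\mapsto\la^{-1}\eta(\la^5t,\la x)$. Thus $\dot W^{1,\infty}$ and $\dot H^{1+d/2}$ are critical spaces.

\subsection{Main results}
We measure flatness below the scale $r_0$ by the usual affine approximation numbers:
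\[
\omega(\eta,r_0)=\sup_{x,\ 0<r\le r_0}\ \inf_{\ell\text{ affine}}\frac1r\|\eta-\ell\|_{L^\infty(B_r(x))}.
\]
This is a seminorm. For $r\le1$ it satisfies
\begin{equation}\label{omega}
\omega(\eta,r)\le\|\nabla\eta\|_{L^\infty},\quad\ \omega(\eta,r)\le\sup_{|x-y|\le r}|\nabla\eta(x)-\nabla\eta(y)|,\quad\ \omega(\eta,r)\le C\|\eta\|_{H^{1+d/2}}.
\end{equation}
For the last bound, split $\eta$ at frequency $1/r$. By Cauchy--Schwarz, the high part is bounded by $Cr\|\eta\|_{H^{1+d/2}}$ and the Hessian of the low part by $Cr^{-1}\|\eta\|_{H^{1+d/2}}$. By density, it follows that $\omega(\eta,r)\to0$ as $r\to0$, uniformly on compact subsets of $H^{1+d/2}$.

A \emph{classical solution} on $[0,T]$ is a solution of \eqref{Eq} that belongs to $C([0,T];H^1)$ and to $C^1((0,T];H^k)$ for every $k$. As in \cite{WY}, set
\[
Z^s(T)=C([0,T];H^s)\cap L^2([0,T];H^{s+\frac52}).
\]
All the theorems below hold for both the one-phase and the two-phase problem.

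\begin{theorem}\label{t:Main}
Let $d\ge1$ and $M>0$. There are constants $0<\e_0\le\e_1$ and $C$, depending only on $(d,M,\sigma,\mu^\pm)$, with the following property. For all $L,h,r_0>0$ and $\gamma\in\R$ there is $T>0$ such that $(i)$--$(iii)$ hold whenever
\begin{equation}\label{Data}
\|\eta_0\|_{H^1}\le L,\qquad\|\nabla\eta_0\|_{L^\infty}\le M,\qquad\omega(\eta_0,r_0)\le\e_0,\qquad\dist(\eta_0,\Gamma)>2h.
\end{equation}

$(i)$ \textbf{Existence}: There is a classical solution on $[0,T]$ with $\eta(0)=\eta_0$ such that, for all $t$,
\begin{equation}\label{Class}
\|\nabla\eta(t)\|_{L^\infty}\le M+1,\qquad\omega(\eta(t),r_0)\le\e_1,\qquad\dist(\eta(t),\Gamma)>h.
\end{equation}
It satisfies $\|\nabla^2\eta(t)\|_{L^\infty}\le Ct^{-1/5}$.

$(ii)$ \textbf{Uniqueness}: On any interval $[0,T_1]$, at most one classical solution with datum $\eta_0$ satisfies \eqref{Class}.

$(iii)$ \textbf{Regularity and stability}: If $\eta_0\in H^s$ with $1\le s<4$, then $\eta\in Z^s(T)$ and $\|\eta\|_{Z^s(T)}\le C_*\|\eta_0\|_{H^s}$. If $\eta_0'\in H^s$ also satisfies \eqref{Data}, then
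\begin{equation}\label{Stab}
\|\eta-\eta'\|_{Z^s(T)}+\|\eta-\eta'\|_{L^\infty([0,T];W^{1,\infty})}\le C_*\|\eta_0-\eta_0'\|_{H^s\cap W^{1,\infty}}.
\end{equation}
Here $C_*$ depends only on $s$ and the parameters above.
\end{theorem}

For planar flows with Sobolev data, uniqueness holds in the energy space itself.

\begin{theorem}\label{t:Sob}
Let $d=1$ and $\dist(\eta_0,\Gamma)>2h>0$.

$(i)$ \textbf{Subcritical data}: Let $\eta_0\in H^s$ with $\frac32<s<4$. There is $T>0$, depending only on $\|\eta_0\|_{H^s}$ and $(s,h,\sigma,\mu^\pm,\gamma)$, such that \eqref{Eq} has a unique solution $\eta\in Z^s(T)$ with $\eta(0)=\eta_0$ and $\dist(\eta(t),\Gamma)>h$. The solution map is Lipschitz from bounded sets of such data to $Z^s(T)$.

$(ii)$ \textbf{Critical data}: Let $\eta_0\in H^{3/2}\cap W^{1,\infty}$. There is $T>0$ such that \eqref{Eq} has a unique solution in $Z^{3/2}(T)\cap L^\infty([0,T];W^{1,\infty})$ with $\eta(0)=\eta_0$ and $\dist(\eta(t),\Gamma)>h$. The solution map into this space is defined and Lipschitz on a neighborhood of $\eta_0$ in $H^{3/2}\cap W^{1,\infty}$.
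\end{theorem}

When $P(\eta)$ lies only in $L^2$, the term $\G(\eta)P(\eta)$ is defined by duality; see Section \ref{s:Unique}.

\begin{remark}
i) Theorem \ref{t:Sob} settles the range left open in \cite{WY} and adds the endpoint. Together with \cite[Theorem 1.2]{WY}, it covers every $s>\frac32$.

ii) By \eqref{omega}, Theorem \ref{t:Main} applies without any smallness to data in $H^{1+d/2}\cap W^{1,\infty}$, and to data in $H^1$ with a bounded uniformly continuous gradient. It also applies to their small perturbations in $H^1\cap W^{1,\infty}$, which may have infinitely many corners.

iii) Large corners and unbounded slopes are not covered.
\end{remark}

The proof uses little about the force beyond its order and its ellipticity. We therefore carry out the capillary case at the same time.

\begin{theorem}\label{t:Cap}
Replace $\E(\eta)$ by $-\mathcal H$ in \eqref{Eq}. Then Theorem \ref{t:Main} remains true, with $t^{-1/3}$ in $(i)$, and with $1\le s<2$ and $Z^s(T)=C([0,T];H^s)\cap L^2([0,T];H^{s+3/2})$ in $(iii)$.
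\end{theorem}

Thus the logarithmic modulus of continuity assumed in \cite{CHN2} is not needed for well-posedness. Our last result returns to the elastic interface and gives global solutions.

\begin{theorem}\label{t:Global}
Let $\eta_0\in H^1$ with $\|\nabla\eta_0\|_{L^\infty}\le M$, and let $\e_0$ be as in Theorem \ref{t:Main}.

$(i)$ Suppose that $\M=\R^d$, $\Gamma=\emptyset$, $\gamma=0$, and $\omega(\eta_0,r)\le\e_0$ for all $r>0$. Then the solution is global, and $\|\nabla^2\eta(t)\|_{L^\infty}\le Ct^{-1/5}$ for all $t>0$.

$(ii)$ Suppose that $d=1$, $\gamma>0$, $\dist(0,\Gamma)>3h>0$ and $\omega(\eta_0,r_0)\le\e_0$. There is $\delta_1>0$, depending only on $(M,r_0,h,\sigma,\mu^\pm,\gamma)$, such that the solution is global if $\|\eta_0\|_{H^1}\le\delta_1$.
\end{theorem}

The global theorem in \cite{WY} assumes smallness in $H^s$, $s>\frac32$, and flat or absent walls. Theorem \ref{t:Global} allows large slopes, corners and, in $(ii)$, rough walls. It does not give the global space-time bounds stated in \cite{WY}, nor the case $\gamma=0$ with walls. Table \ref{tab} compares the local results.

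\begin{table}[htbp]
\centering\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|l|}
\hline
\textbf{Force}&\textbf{Earlier large data}&\textbf{This paper}\\\hline
elastic, $d=1$&$H^s$, $s\ge2$ \cite{WY}&$H^s$, $s>\frac32$; \ $H^{3/2}\cap W^{1,\infty}$; \ \eqref{Data}\\\hline
elastic, $d\ge2$&--&$H^{1+d/2}\cap W^{1,\infty}$; \ \eqref{Data}\\\hline
capillary&subcritical \cite{N}, log-critical \cite{CHN2}&$H^{1+d/2}\cap W^{1,\infty}$; \ \eqref{Data}\\\hline
\end{tabular}
\medskip
\caption{Local well-posedness with general viscosities and walls.}\label{tab}
\end{table}

We now describe the method and its sources. The threshold $s\ge2$ in \cite{WY} arises because $Z^s$ controls $\E(\eta)$ only in $L^2H^{s-3/2}$, whereas the Dirichlet--Neumann estimates used there need an input in $H^{1/2}$. We work instead with high norms at the parabolic scale $\la=t^{1/5}$, and seek $\eta$ as the mollification of $\eta_0$ at that scale plus a small correction. Scale-invariant time weights for Lipschitz graphs were used by Koch \& Lamm \cite{KL}. From \cite{CHN1} we take two ideas: freezing coefficients in such norms, and asking for smallness only of a Zygmund-type seminorm.

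The main new ingredient is Proposition \ref{p:DN}. It shows that at scale $\la$ the operator $\G(\eta)$ is close to the operator of the tangent plane, with an error controlled by an \emph{integrable} kernel. The slope may drift by a large amount between the scales $\la$ and $r_0$. The proof allows this by comparing with a different flat problem at each scale, and so it needs no Dini condition. Everything beyond the scale $r_0$, including the walls, is handled by the energy inequality and gains a factor $\la^{1/4}$. The comparison is the perturbation argument of Campanato, as used for coefficients of small mean oscillation in \cite{CP,BW}. Uniformly local norms for the Dirichlet--Neumann operator appear in \cite{ABZ}, and the smoothing change of variables is of the type used in \cite{La}.

Section \ref{s:Reduct} contains the estimates for $\G(\eta)$ and for the linearized equation. Section \ref{s:Contr} gives the contraction estimates and the proofs of Theorems \ref{t:Main}--\ref{t:Cap}. Section \ref{s:Global} proves Theorem \ref{t:Global}. Appendix \ref{s:A} lists standard inequalities, and Appendix \ref{s:B} proves one elliptic and one parabolic lemma.

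\section{Reduction and linear estimates}\label{s:Reduct}

Let $n$ be the order of the equation: $n=5$ for the elastic force, and $n=3$ when $\E=-\mathcal H$. Constants in $\les$ depend only on $(d,M,\sigma,\mu^\pm)$ and on regularity indices. Constants $C_*$ may also depend on $h,r_0,L,\gamma$ and on the parameter $\e$ below, but never on $\la$ or $T$. After decreasing $r_0$, we assume $r_0\le\min(1,h/2)$. Functions on $\mathbb T^d$ are viewed as periodic functions on $\R^d$. We fix $\varphi\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders $1,2,3$. For any kernel $\psi$ we write $\psi_\la=\la^{-d}\psi(\cdot/\la)$.

Put $\mu=\mu^++\mu^-$ and
\[
\Lambda(q,\xi)=\sqrt{\jb q^2|\xi|^2-(q\cdot\xi)^2}\ \ge|\xi|,\qquad\fe=\jb q^{-n}\Lambda^{n-1},\qquad\fa=\frac\sigma\mu\Lambda\fe .
\]
Since $\fe$ is a polynomial in $\xi$, $\fe(\nabla\eta,D)$ is a differential operator. Its coefficients are placed on the left.

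\begin{lemma}\label{l:E}
The force $\E(\eta)=\Phi(\nabla\eta,\dots,\nabla^{n-1}\eta)$ is a finite sum of terms $c(\nabla\eta)\prod_i\p^{\alpha_i}\eta$, with $c$ smooth, $|\alpha_i|\ge2$ and $\sum_i(|\alpha_i|-1)=n-2$. Its linearization at an affine function of slope $q$ is $\fe(q,D)$. If $|\nabla\zeta|,|\nabla\zeta'|\le M+1$, $w=\zeta-\zeta'$, and $k\ge0$ is an integer, then
\begin{equation}\label{Etame}
\|\nabla^k(\E(\zeta)-\E(\zeta'))\|_{L^2}\les\|\nabla^{k+n-1}w\|_{L^2}+\|\nabla w\|_{L^\infty}\|\nabla^{k+n-1}(\zeta,\zeta')\|_{L^2}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\jb{\nabla\eta}\mathcal H=\Pi:\nabla^2\eta$ and $\Pi\xi\cdot\xi=\jb{\nabla\eta}^{-2}\Lambda(\nabla\eta,\xi)^2$. With \eqref{Elastic}, this gives the first two claims. The terms of $\nabla^k\E$ have the same form, with $\sum_i(|\alpha_i|-1)=S:=k+n-2$. Take their differences factor by factor, and put the factor of index $\alpha_i$ in $L^{2S/(|\alpha_i|-1)}$. Then \eqref{GN} and Young's inequality give \eqref{Etame}.
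\end{proof}

\subsection{The Dirichlet--Neumann operator at a fixed scale}
Let $J(x)=\jb x^{-d-1}$ and $K(x)=\jb x^{-d-1/4}$. At scale $\la$, define the local norms
\[
N_kf(x)=\|f(x+\la\,\cdot)\|_{H^k(B_1)},\qquad\wt N_kf=\big(K_\la*(N_kf)^2\big)^{1/2}.
\]
Their elementary properties are listed in Appendix \ref{s:A}. In this subsection $m\ge1$ is a real number with $m>d/2$. We call $\eta$ \emph{$(\e,\la)$-flat} if $\|\nabla\eta\|_{L^\infty}\le M+1$, $\dist(\eta,\Gamma)\ge h$, and
\[
\omega(\eta,r_0)+\la\|\nabla^2\eta\|_{L^\infty}+\la\|N_{m-1}(\nabla^2\eta)\|_{L^\infty}\le\e .
\]
Differences of interfaces are measured by $[w]_\la=\|N_m(\nabla w)\|_{L^\infty}+h^{-1}\|w\|_{L^\infty}$.

\begin{proposition}\label{p:DN}
Let $\e$ be small in terms of $(d,m,M,\mu^\pm)$, and let $0<\la\le r_0/4$. Let $\eta,\eta'$ be $(\e,\la)$-flat and $f\in H^{m+1}$. There is a function $R\ge0$ with
\begin{equation}\label{R}
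\|R\|_{L^2}+\|R\|_{L^\infty}\le C_*\la^{1/4}\|N_{m+1}f\|_{L^2}
\end{equation}
such that, for every $x$, with $q=\nabla\eta(x)$ held constant,
\begin{align}
\la N_m\big(\G(\eta)f-\mu^{-1}\Lambda(q,D)f\big)(x)&\les\e^{1/8}\wt N_{m+1}f(x)+R(x),\label{DN1}\\
\la N_m\big(\G(\eta)f\big)(x)&\les\wt N_{m+1}f(x)+R(x),\label{DN2}\\
\la N_m\big(\G(\eta)f-\G(\eta')f\big)(x)&\les[\eta-\eta']_\la\big(\wt N_{m+1}f(x)+R(x)\big).\label{DN3}
\end{align}
Moreover, for $f'\in H^1$,
\begin{equation}\label{DN4}
\la\,\big|(\G(\eta)f-\G(\eta')f,f')\big|\les[\eta-\eta']_\la\|N_1f\|_{L^2}\|N_1f'\|_{L^2}.
\end{equation}
\end{proposition}

\begin{proof}
The competitor $\phi^+=0$, $\phi^-=f(x)\max\{0,1-(\eta(x)-y)/\la\}$ shows that
\begin{equation}\label{Energy}
\|\nabla\phi_f\|_{L^2}\les\la^{-1/2}\|N_1f\|_{L^2}.
\end{equation}
Estimate \eqref{DN2} follows from \eqref{DN1} and \eqref{Mult}. If $\|\eta-\eta'\|_{L^\infty}>h/12$, then \eqref{DN3} and \eqref{DN4} follow from \eqref{DN2} and \eqref{Energy}, applied to each interface. Since \eqref{DN1} does not involve $\eta'$, we may assume $\|\eta-\eta'\|_{L^\infty}\le h/12$.

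\emph{Step 1: flattening.} Take $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$, $|\chi'|\le3$, and $\chi=1$ on $[-\frac12,\frac12]$. Set
\[
\eta^z(x)=\int\eta(x-czy)\varphi(y)\,dy,\qquad\varrho(x,z)=z+\eta'(x)+\chi(z/h)\big(\eta^z(x)-\eta'(x)\big).
\]
Define $\varrho'$ by the same formula with $(\eta')^z$ in place of $\eta^z$. We have $|\p_z\varrho-1|\le Cc+\frac14\le\frac12$ for a small $c=c(d,M)\le1$, and the same holds for $\varrho'$. So the maps $(x,z)\mapsto(x,\varrho)$ and $(x,z)\mapsto(x,\varrho')$ are uniformly bi-Lipschitz. They send the same domain $\{b^--\eta'<z<b^+-\eta'\}$ onto the region between the walls, and they send $\{z=0\}$ onto the respective interfaces. In the one-phase case only $z<0$ is used.

Let $v=\phi_f(x,\varrho)$, and let $\nabla v$ denote its gradient in $X=(x,z)$, taken on each side of $z=0$. Then $\dv(A\nabla v)=0$, also across $z=0$ in the two-phase case, where
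\[
A=\frac1{\mu^\pm}\begin{pmatrix}\p_z\varrho\,I&-\nabla_x\varrho\\-\nabla_x\varrho^T&(1+|\nabla_x\varrho|^2)/\p_z\varrho\end{pmatrix}\quad\text{for }\pm z>0.
\]
Furthermore $\G(\eta)f=\mathbf e_z\cdot A\nabla v|_{z=0^-}$. Define $v'$ and $A'$ from $\eta'$ and $\varrho'$ in the same way. Then $\|A-A'\|_{L^\infty}\les[\eta-\eta']_\la$.

For $|z|\le r_0$ we have $\varrho=z+\eta^z$, so $|\nabla_X^2\varrho|\les\|\nabla^2\eta\|_{L^\infty}\le\e/\la$. We also have $|\nabla_X^2\varrho|\les\e/|z|$. To see this, subtract from $\eta$ its best affine approximation $\ell$ on $B_{c|z|}(x)$, note that $\ell^z=\ell$, and put both derivatives on the kernel.

Now fix the base point $x$, move it to $0$, and rescale $X$ and $\eta$ so that $\la=1$. Put $r_*=r_0/\la$ and $k=m+\frac12$. We use the balls $\B_r\subset\R^{d+1}$ and the norms $H^k_\pm$ and $S_a$ of Appendix \ref{s:B}. Let $A^q$ be the piecewise constant matrix associated with $\varrho=z+q\cdot x$. Since $\nabla_X\varrho(0)=(q,1)$, on each half of $\B_{r_*}$ we have
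\begin{equation}\label{A1}
|\nabla A|+|\nabla A'|\les\frac\e{1+|z|},\qquad|A-A^q|\les\min(1,\e|X|)\le(\e\jb X)^{1/8}.
\end{equation}
For $\psi\in C_c^\infty(B_1)$, the map $G\mapsto\int G(x-czy)\psi(y)\,dy$ is bounded from $H^m(B_6)$ to $H^k(\B_3)$. This follows from Plancherel's theorem, because $z\mapsto\hat\psi(cz\xi)$ has norm $\les\jb\xi^{l-1/2}$ in $H^l(-3,3)$ for $l\ge0$. We apply it to $G=\nabla\eta-q$ and to $G=\nabla(\eta-\eta')$. The composition estimates of Appendix \ref{s:A} then give
\begin{equation}\label{A2}
\|A-A^q\|_{H^k_\pm(\B_3)}\les\e,\qquad\|A-A'\|_{H^k_\pm(\B_3)}\les[\eta-\eta']_\la .
\end{equation}
The first bound also holds for $A'$ with its own slope. So Lemma \ref{l:Ell} applies to both $A$ and $A'$.

\emph{Step 2: the flat problem.} For $\pm z>0$, let
\[
v^q(\cdot,z)=\mp\frac{\mu^\pm}\mu\exp\Big(\frac{izq\cdot D-|z|\Lambda(q,D)}{\jb q^2}\Big)f .
\]
A direct computation shows that $v^q$ has jump $f$, solves $\dv(A^q\nabla v^q)=0$, and has flux $\mu^{-1}\Lambda(q,D)f$ at $z=0$. Its kernel is the Poisson kernel after a linear change of variables. Hence the derivatives of order $l$ of the kernel are $O(|X|^{-d-l})$. We claim that
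\[
\|\nabla v^q\|_{H^k_\pm((y,z)+\B_3)}\les V(y,z):=\int_{\R^d}\frac{N_{m+1}f(y')}{(1+|z|+|y-y'|)^{d+1}}\,dy'.
\]
For $|z|\ge5$ this follows from the kernel bounds. For $|z|<5$, split $f$ with a cutoff equal to $1$ on $B_4(y)$. The near part is estimated in $H^{m+1}=H^{k+1/2}$ by Plancherel's theorem and \eqref{Cover}, and the far part by the kernel bounds. This proves the claim. In particular $|\nabla v^q|\les V$.

By Cauchy--Schwarz,
\[
V(y,z)^2\les\jb z^{-3/2}\int\jb{y-y'}^{-d-1/2}N_{m+1}f(y')^2\,dy'.
\]
Since $K*K\les K$, we conclude that
\begin{equation}\label{vq}
\|\nabla v^q\|_{H^k_\pm(\B_3)}+\|\jb X^{-d/2-1/8}\nabla v^q\|_{L^2(\R^{d+1})}\les\wt N_{m+1}f(0).
\end{equation}
In the original variables, the majorant of $|\nabla v^q|$ is
\[
V^\la(y,z)=\int(\la+|z|+|y-y'|)^{-d-1}N_{m+1}f(y')\,dy'.
\]
It does not depend on $q$. Young's inequality gives $\|V^\la\|_{L^2(\M\times\R)}\les\la^{-1/2}\|N_{m+1}f\|_{L^2}$.

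\emph{Step 3: comparison with the flat problem.} The function $w=v-v^q$ has no jump at $z=0$, and in the one-phase case it vanishes there. It solves
\[
\dv(A\nabla w)=\dv F,\qquad F=(A^q-A)\nabla v^q .
\]
By \eqref{A1}, \eqref{A2} and \eqref{vq}, $S_3(F)\les\e^{1/8}\wt N_{m+1}f(0)$. We apply \eqref{EllEst}. Written in the original variables, its last term is at most
\[
R_1(x):=C_*\la^{3/4}\big\||\nabla v|+V^\la\big\|_{L^2((x,0)+\B_{r_0})}.
\]
By Fubini's theorem, \eqref{Energy} and Step 2, $R_1$ satisfies \eqref{R}. We have shown that
\begin{equation}\label{wv}
S_2(\nabla w)\les\e^{1/8}\wt N_{m+1}f+R_1,\qquad S_2(\nabla v)\les\wt N_{m+1}f+R_1,
\end{equation}
where the right sides are evaluated at the base point. The difference of the two fluxes is the trace of $\mathbf e_z\cdot(A\nabla w-F)$ at $z=0^-$. The trace maps $H^k_\pm(\B_1)$ to $H^m(B_1)$, and the rescaling multiplies fluxes by $\la$. This proves \eqref{DN1}.

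\emph{Step 4: differences.} The function $w'=v'-v$ is an admissible variation in both minimization problems, and
\[
\dv(A'\nabla w')=\dv F',\qquad F'=(A-A')\nabla v .
\]
Testing with $w'$ on the whole domain gives $\|\nabla w'\|_{L^2}\les[\eta-\eta']_\la\|\nabla v\|_{L^2}$. So the last term of \eqref{EllEst} for $w'$ is at most $[\eta-\eta']_\la R_2(x)$, where $R_2$ satisfies \eqref{R}. Also $S_2(F')\les[\eta-\eta']_\la S_2(\nabla v)$. Now \eqref{EllEst} with $a=1$, \eqref{wv} and the trace theorem give \eqref{DN3}, with $R=R_1+R_2$.

Finally, let $v'_{f'}$ be the flattened minimizer for $(\eta',f')$. By the observation after \eqref{Gdef},
\[
(\G(\eta)f-\G(\eta')f,f')=\int(A-A')\nabla v\cdot\nabla v'_{f'} .
\]
Thus \eqref{DN4} follows from \eqref{Energy}.
\end{proof}

\subsection{The approximate solution and the function spaces}\label{s:Spaces}
From here through Section \ref{s:Proof}, $m\ge d+4$ is an integer, and $\eta_0$ satisfies \eqref{Data} with a parameter $\e$ in place of $\e_0$. We choose constants in the following order. First $\delta>0$ is small in terms of $(d,m,M,\sigma,\mu^\pm)$. Next $0<\e\le\delta$. Finally $T\le(r_0/4)^n$ is small in terms of all the parameters.

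Let $\be(t)=\varphi_\la*\eta_0$, where $\la=t^{1/n}$. Convolution with $\varphi_\la$ preserves affine functions. The best affine approximation of $\eta_0$ on $B_\la(x)$ has slope at most $M+\e$. Subtracting it, we get
\begin{equation}\label{bar}
\begin{gathered}
\|\be-\eta_0\|_{L^\infty}\les\e\la,\qquad\|\nabla\be\|_{L^\infty}\le M+C\e,\\
\la^{k+1}\|\nabla^{k+2}\be\|_{L^\infty}+\la^{k-1}t\|\p_t\nabla^k\be\|_{L^\infty}\les\e\qquad(k\ge0).
\end{gathered}
\end{equation}
Moreover $\omega(\be(t),r)\les\omega(\eta_0,r)$ for every $r$, since $\omega$ is a translation-invariant seminorm.

For $j\ge0$ put $\la_j=2^{-j}T^{1/n}$, $t_j=\la_j^n$ and $I_j=(t_{j+1},t_j]$. \emph{For $t\in I_j$, local norms are always taken at scale $\la_j$.} For a function $G(t,x)$ set
\[
|G|_j(x)=\Big(\frac1{t_j}\int_{I_j}G(t,x)^2dt\Big)^{1/2},\qquad\|G\|_{j,p}=\big\||G|_j\big\|_{L^p}\quad(p=2,\infty),
\]
and let $\|G\|_{j,*}=\|G\|_{j,\infty}+\frac\e L\|G\|_{j,2}$. Corrections, source terms and pressures are measured respectively by
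\begin{gather*}
\xx_{j,p}(u)=\la_j^{-1}\|N_{m+n}u+t_jN_m(\p_tu)\|_{j,p},\\
\yy_{j,p}(F)=\la_j^{n-1}\|N_mF\|_{j,p},\qquad\zz_{j,p}(f)=\la_j^{n-2}\|N_{m+1}f\|_{j,p}.
\end{gather*}
Let $\mathcal X$ be the Banach space of functions that lie in $L^2H^{m+n}\cap H^1H^m$ on compact subintervals of $(0,T]$ and have finite norm $\|u\|_{\mathcal X}=\sup_j\xx_{j,*}(u)$. Let $\mathcal Y$ be the Banach space with norm $\sup_j\yy_{j,*}(F)$. The trace inequality \eqref{Trace}, applied on each cylinder $I_j\times B_{\la_j}(x)$, gives
\begin{equation}\label{sup}
\Big\|\sup_{t\in I_j}N_{m+1}u\Big\|_{L^p}\les\la_j\xx_{j,p}(u),\qquad p=2,\infty .
\end{equation}
In particular, every $u\in\mathcal X$ tends to $0$ in $L^2$ as $t\to0$, and $[u(t)]_{\la_j}\les\xx_{j,\infty}(u)$ on $I_j$. If $\|u\|_{\mathcal X}\le\delta$, then \eqref{bar} and \eqref{sup} show that $\be(t)+u(t)$ is $(C\delta,\la_j)$-flat for $t\in I_j$.

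We now integrate Proposition \ref{p:DN} in time. We take for $R$ the smallest function for which its inequalities hold, so that $R$ is measurable in $(t,x)$. Let $p\in\{2,*\}$. Young's inequality gives $\|\wt N_kf\|_{j,p}\les\|N_kf\|_{j,p}$. For small $T$, \eqref{R} gives
\begin{equation}\label{Rsmall}
\|R\|_{j,p}\le C_*\la_0^{1/4}\|N_{m+1}f\|_{j,2}\le\e\|N_{m+1}f\|_{j,p}.
\end{equation}
Therefore, if $\zeta(t)$ and $\zeta'(t)$ are $(C\delta,\la_j)$-flat on $I_j$, then for $p\in\{2,*\}$
\begin{equation}\label{Gst}
\begin{aligned}
\yy_{j,p}(\G(\zeta)f)&\les\zz_{j,p}(f),\\
\yy_{j,p}(\G(\zeta)f-\G(\zeta')f)&\les\sup_{I_j}\,[\zeta-\zeta']_{\la_j}\ \zz_{j,p}(f).
\end{aligned}
\end{equation}

To follow Sobolev regularity we use the numbers
\[
\dd_j(\eta_0)=\la_j^{-1}\big\|\min(1,\la_j\jb D)^{n-1}\eta_0\big\|_{L^2}\le\|\eta_0\|_{H^1}.
\]

\begin{lemma}\label{l:Source}
For small $T$,
\[
\yy_{j,*}(\p_t\be)+\zz_{j,*}(P(\be))\les\e,\qquad\yy_{j,2}(\p_t\be)+\zz_{j,2}(P(\be))\le C_*\dd_j(\eta_0).
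\]
\end{lemma}

\begin{proof}
By \eqref{bar} and the form of $\E$, we have $\yy_{j,\infty}(\p_t\be)+\zz_{j,\infty}(\E(\be))\les\e$. The symbol of $\eta_0\mapsto t\p_t\be$ is a Schwartz function of $t^{1/n}\xi$ that vanishes to order four at $0$. Together with \eqref{Etame} for $\zeta'=0$ and \eqref{L2}, this gives $\yy_{j,2}(\p_t\be)+\zz_{j,2}(\E(\be))\les\dd_j(\eta_0)\le L$.

For the gravity term, $\zz_{j,2}(\gamma\be)\les|\gamma|\la_j^{n-2}\|\eta_0\|_{L^2}\le|\gamma|\dd_j(\eta_0)$. Since $\|\eta_0\|_{L^\infty}\les L+M$, we also have $\zz_{j,*}(\gamma\be)\le C_*\la_0^{n-2}\le\e$ for small $T$.
\end{proof}

\subsection{The linearized equation}
Define $\mathcal Au=\sigma\G(\be)\big(\fe(\nabla\be,D)u\big)$. For a bounded nonnegative sequence $(c_j)$, write
\[
\wh c_j=\sum_{i\ge j}2^{(j-i)/2}c_i .
\]

\begin{proposition}\label{p:Lin}
For small $\e$ and $T$, the operator $\p_t+\mathcal A$ is an isomorphism from $\mathcal X$ to $\mathcal Y$. If $u\in\mathcal X$ and $\p_tu+\mathcal Au=F$, then
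\begin{equation}\label{Lin}
\wh\xx_{j,p}(u)\les\wh\yy_{j,p}(F)\qquad(j\ge0,\ p\in\{2,*\}).
\end{equation}
In particular $\|u\|_{\mathcal X}\les\|F\|_{\mathcal Y}$.
\end{proposition}

\begin{proof}
For $\theta\in[0,1]$ let $\mathcal L_\theta=\p_t+\theta\mathcal A+(1-\theta)|D|^n$. These operators are bounded from $\mathcal X$ to $\mathcal Y$, by \eqref{bar}, \eqref{Gst} and \eqref{Mult}. Lemma \ref{l:Par} shows that $\mathcal L_0$ is invertible. By the method of continuity, it suffices to prove \eqref{Lin} for $F=\mathcal L_\theta u$, uniformly in $\theta$.

Fix $j$ and $x_0$, and set $q_0=\nabla\be(t_j,x_0)$. Then
\begin{equation}\label{frozen}
\p_tu+\big(\theta\fa(q_0,D)+(1-\theta)|D|^n\big)u=F-\theta\big(\mathcal A-\fa(q_0,D)\big)u .
\end{equation}
Let $i\ge j$, $t\in I_i$ and $y\in\R^d$. Put $q=\nabla\be(t,y)$ and $f=\fe(\nabla\be,D)u$. We split
\begin{align*}
\big(\mathcal A-\fa(q_0,D)\big)u={}&\sigma\big(\G(\be)-\mu^{-1}\Lambda(q,D)\big)f+\frac\sigma\mu\Lambda(q,D)\big(f-\fe(q,D)u\big)\\
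&+\big(\fa(q,D)-\fa(q_0,D)\big)u .
\end{align*}
The first term is estimated by \eqref{DN1}. For the second, \eqref{bar} and the boundedness of $\nabla\be$ give
\[
\la_i^{n-1}N_{m+1}\big(f-\fe(q,D)u\big)(y')\les\e^{1/8}\jb{(y'-y)/\la_i}^{1/8}N_{m+n}u(y').
\]
We then use \eqref{Mult} and $\jb\cdot^{1/8}J\le K$. The third term is also estimated by \eqref{Mult}. Altogether,
\[
\la_i^nN_m\big((\mathcal A-\fa(q_0,D))u\big)(y)\les(\e^{1/8}+|q-q_0|)\wt N_{m+n}u(y)+R'(t,y).
\]
Here $R'$ does not depend on $x_0$, and $\|R'\|_{i,p}\les\e\|N_{m+n}u\|_{i,p}$ by \eqref{Rsmall}.

Passing from $(t,y)$ to $(t_j,y)$ and then to $(t_j,x_0)$, we get from \eqref{bar}
\[
|q-q_0|\les\e(1+i-j)+\min\Big(1,\frac{\e|y-x_0|}{\la_j}\Big)\les\e^{1/8}(1+i-j)\jb{(y-x_0)/\la_j}^{1/8}.
\]
Apply Lemma \ref{l:Par} to \eqref{frozen} at the point $x_0$, and then take norms in $x_0$. Since $\jb\cdot^{1/8}J$ is integrable, we obtain
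\[
\xx_{j,p}(u)\les\sum_{i\ge j}2^{j-i}\Big(\yy_{i,p}(F)+\e^{1/8}(1+i-j)\,\xx_{i,p}(u)\Big).
\]
Summing with the weights that define $\wh\xx_{j,p}$ gives $\wh\xx_{j,p}(u)\les\wh\yy_{j,p}(F)+\e^{1/8}\wh\xx_{j,p}(u)$. The last term is finite because $u\in\mathcal X$. It is absorbed for small $\e$.
\end{proof}

\section{Contraction estimates and local well-posedness}\label{s:Contr}

With $\eta=\be+u$, equation \eqref{Eq} becomes
\begin{equation}\label{FP}
(\p_t+\mathcal A)u=-\p_t\be-\mathcal N(\be)-\mathcal R(u),\qquad\mathcal R(u)=\mathcal N(\be+u)-\mathcal N(\be)-\mathcal Au .
\end{equation}
We solve it in the ball $\mathcal X_\delta=\{u\in\mathcal X:\|u\|_{\mathcal X}\le\delta\}$.

\subsection{Contraction estimate for the remainder}

\begin{lemma}
Let $u,u'\in\mathcal X_\delta$, $w=u-u'$ and $p\in\{2,*\}$. For small $T$,
\begin{align}
\zz_{j,p}(P(\be+u))&\les\zz_{j,p}(P(\be))+\xx_{j,p}(u),\label{Pu}\\
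\yy_{j,p}(\mathcal R(u)-\mathcal R(u'))&\les\delta\,\xx_{j,p}(w)+\|w\|_{\mathcal X}\,\zz_{j,p}(P(\be+u')).\label{Rem}
\end{align}
\end{lemma}

\begin{proof}
Put $\zeta=\be+u$, $\zeta'=\be+u'$ and $Q=\E(\zeta)-\E(\zeta')-\fe(\nabla\be,D)w$. Fix $t\in I_j$ and $x$. Rescale all heights by $\zeta\mapsto\la_j^{-1}\zeta(x+\la_j\cdot)$, which multiplies $\E$ by $\la_j^{n-2}$. By Lemma \ref{l:E}, with $\zeta_\theta=\zeta'+\theta w$,
\[
Q=\mathcal C\cdot(\nabla w,\dots,\nabla^{n-1}w),\qquad\mathcal C=\int_0^1\Phi'(\nabla\zeta_\theta,\dots,\nabla^{n-1}\zeta_\theta)\,d\theta-\Phi'(\nabla\be,0,\dots,0).
\]
On $B_1$ we have $H^{m+1}\subset W^{4,\infty}$. So \eqref{bar} and \eqref{sup} give $\|\mathcal C\|_{L^\infty}\les\delta$. Subtract the constant $\Phi'(\nabla\be(0),0,\dots,0)$ from both terms of $\mathcal C$. Moser's estimate then gives
\[
\|\mathcal C\|_{H^{m+1}(B_1)}\les\delta+\|(u,u')\|_{H^{m+n}(B_1)}.
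\]
We apply the product estimate \eqref{Prod} and return to the original variables:
\[
\la_j^{n-1}N_{m+1}Q\les\delta N_{m+n}w+\la_j^{-1}(N_{m+n}u+N_{m+n}u')N_{m+1}w .
\]
In the last product, estimate the first factor in $\|\cdot\|_{j,\infty}$ and the second by \eqref{sup}. This yields $\zz_{j,p}(Q)\les\delta\xx_{j,p}(w)$.

We also have $\zz_{j,p}(\fe(\nabla\be,D)w)\les\xx_{j,p}(w)$. For small $T$, $\zz_{j,p}(\gamma w)\le|\gamma|\la_0^{n-1}\xx_{j,p}(w)\le\delta\xx_{j,p}(w)$. Taking $u'=0$ in these three bounds proves \eqref{Pu}. For \eqref{Rem}, apply \eqref{Gst} to each term of
\begin{align*}
\mathcal R(u)-\mathcal R(u')={}&\G(\zeta)(\sigma Q+\gamma w)+\sigma\big(\G(\zeta)-\G(\be)\big)\fe(\nabla\be,D)w\\
&+\big(\G(\zeta)-\G(\zeta')\big)P(\zeta').\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{p:FP}
There are $\delta,\e_*>0$, depending only on $(d,m,M,\sigma,\mu^\pm)$, with the following property. Let $\eta_0$ satisfy \eqref{Data} with some $0<\e\le\e_*$ in place of $\e_0$. Then, for every $T$ below a threshold that depends only on the parameters, \eqref{FP} has exactly one solution $u\in\mathcal X_\delta$. It satisfies
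\begin{equation}\label{ubound}
\|u\|_{\mathcal X}\les\e,\qquad\wh\xx_{j,2}(u)\le C_*\wh\dd_j(\eta_0).
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{l:Source} and \eqref{Gst} give $\|\p_t\be+\mathcal N(\be)\|_{\mathcal Y}\les\e$. By \eqref{Pu} and \eqref{Rem},
\begin{equation}\label{Contr}
\|\mathcal R(u)-\mathcal R(u')\|_{\mathcal Y}\les\delta\|u-u'\|_{\mathcal X}\quad\text{on }\mathcal X_\delta .
\end{equation}
Also $\mathcal R(0)=0$. Invert $\p_t+\mathcal A$ by Proposition \ref{p:Lin}. If $\delta$ is small and $\e_*$ is a small multiple of $\delta$, the resulting map is a contraction of $\mathcal X_\delta$. Its fixed point has norm $\les\e$.

Next use \eqref{Lin}, Lemma \ref{l:Source} and \eqref{Rem} with $p=2$ and $u'=0$. They give $\wh\xx_{j,2}(u)\le C_*\wh\dd_j(\eta_0)+C\delta\,\wh\xx_{j,2}(u)$, and the last term is absorbed.
\end{proof}

\subsection{Sobolev bounds and dependence on the data}
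Here $Z^s(T)$ stands for $C([0,T];H^s)\cap L^2([0,T];H^{s+n/2})$.

\begin{proposition}\label{p:Sob}
Let $1\le s<n-1$. For data in $H^s$, the solutions $\eta=\be+u$ of Proposition \ref{p:FP} satisfy $\|\eta\|_{Z^s(T)}\le C_*\|\eta_0\|_{H^s}$ and \eqref{Stab}.
\end{proposition}

\begin{proof}
For a sequence $c$, put $\|c\|_{(s)}^2=\sum_j\la_j^{2-2s}c_j^2$. Since $s\ge1$, the weights are nondecreasing in $j$, and so $\|\wh c\|_{(s)}\les\|c\|_{(s)}$. Since $0<s<n-1$, Plancherel's theorem gives
\[
\|\dd(\eta_0)\|_{(s)}+\|\be\|_{Z^s(T)}\les\|\eta_0\|_{H^s}.
\]
By \eqref{L2} and \eqref{sup},
\[
\|u\|_{L^\infty(I_j;H^s)}+\|u\|_{L^2(I_j;H^{s+n/2})}\les\la_j^{1-s}\xx_{j,2}(u).
\]
Hence $\|u\|_{Z^s(T)}\les\|\xx_{\cdot,2}(u)\|_{(s)}$. Continuity at $t=0$ holds because the terms of a convergent series tend to zero. The first claim now follows from \eqref{ubound}.

Let $\eta'=\be'+u'$ be the solution with datum $\eta_0'$. Put $w_0=\eta_0'-\eta_0$, $\bar w=\be'-\be$ and $D_0=\|w_0\|_{H^1\cap W^{1,\infty}}$. With $\mathcal A$ and $\mathcal R$ built from $\be$,
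\begin{equation}\label{Diff}
(\p_t+\mathcal A)(u-u')=-\big(\mathcal R(u)-\mathcal R(u')\big)+\mathcal S .
\end{equation}
Writing $\zeta=\be+u'$, so that $\eta'=\zeta+\bar w$, the source is
\[
\mathcal S=\p_t\bar w+\G(\zeta)\big(P(\eta')-P(\zeta)\big)+\big(\G(\eta')-\G(\zeta)\big)P(\eta').
\]
On $I_j$ we have $\la_j^k\|\nabla^{k+1}\bar w\|_{L^\infty}\les D_0$ for $k\ge0$, as well as $[\bar w]_{\la_j}\le C_*D_0$ and $\yy_{j,\infty}(\p_t\bar w)\les D_0$. The mean value formula for $\Phi$ and Moser's estimate give
\[
\la_j^{n-2}N_{m+1}\big(\E(\eta')-\E(\zeta)\big)\les D_0\big(1+\la_j^{-1}N_{m+n}u'\big).
\]
Hence $\zz_{j,\infty}(P(\eta')-P(\zeta))\le C_*D_0$.

For the $L^2$ bounds, let $c_j=\dd_j(\eta_0)+\dd_j(\eta_0')+\xx_{j,2}(u')$, so that $c_j\le C_*$. By \eqref{Etame},
\[
\yy_{j,2}(\p_t\bar w)+\zz_{j,2}\big(P(\eta')-P(\zeta)\big)\le C_*\big(\dd_j(w_0)+D_0c_j\big).
\]
By \eqref{Pu} and Lemma \ref{l:Source}, both $P(\eta')$ and $P(\zeta)$ satisfy $\zz_{j,*}\les\delta$ and $\zz_{j,2}\le C_*c_j$. So \eqref{Gst} gives
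\[
\|\mathcal S\|_{\mathcal Y}\le C_*D_0,\qquad\yy_{j,2}(\mathcal S)\le C_*\big(\dd_j(w_0)+D_0c_j\big).
\]

Apply Proposition \ref{p:Lin} to \eqref{Diff}. With $p=*$ and \eqref{Contr}, we get $\|u-u'\|_{\mathcal X}\le C_*D_0$. This proves the $W^{1,\infty}$ part of \eqref{Stab}. With $p=2$ and \eqref{Rem}, we then get
\[
\wh\xx_{j,2}(u-u')\le C_*\big(\wh\dd_j(w_0)+D_0\wh c_j\big).
\]
Taking $\|\cdot\|_{(s)}$ and using \eqref{ubound} for $u'$, we arrive at
\begin{equation}\label{Stab2}
\|\eta-\eta'\|_{Z^s(T)}\le C_*\big(\|w_0\|_{H^s}+\|(\eta_0,\eta_0')\|_{H^s}D_0\big).
\end{equation}
This is \eqref{Stab}, where for $s>1$ a bound for $\|(\eta_0,\eta_0')\|_{H^s}$ is counted among the parameters on which the constant depends.
\end{proof}

\begin{remark}
Estimate \eqref{Stab2} is the precise form of \eqref{Stab}. For $s>1$ the constant in \eqref{Stab} grows at most linearly with the $H^s$ norms of the two data. The lifespan $T$ and the other constants in Theorem \ref{t:Main} do not depend on these norms.
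\end{remark}

\subsection{Proof of local well-posedness}\label{s:Proof}
Fix $m=d+4$. We call a solution of \eqref{Eq} on a compact interval \emph{strong} if it lies in $L^2H^{m+n}\cap H^1H^m$ and stays at a positive distance from $\Gamma$. A strong solution is continuous with values in $H^{m+n/2}\subset W^{2,\infty}$. By \eqref{omega}, each of its values is an admissible datum for Proposition \ref{p:FP}, with suitable parameters.

\begin{lemma}\label{l:Strong}
Strong solutions are determined by their initial values. If the initial value of a strong solution $\eta$ satisfies the hypotheses of Proposition \ref{p:FP}, then $\eta$ coincides with the solution given there, as long as both are defined.
\end{lemma}

\begin{proof}
Since $\eta(0)\in H^{m+n/2}$, Plancherel's theorem gives $\be\in L^2H^{m+n}\cap H^1H^m$ up to $t=0$. So $u=\eta-\be$ lies in this space and $u(0)=0$. Hence $\|u(t)\|_{H^m}=O(t^{1/2})$. At any scale $\la\le1$,
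\[
\|N_mf\|_{L^2\cap L^\infty}\les\|f\|_{H^m},\qquad\|N_{m+n}f\|_{L^2\cap L^\infty}\les\|f\|_{H^m}+\la^{m+n-d/2}\|f\|_{H^{m+n}}.
\]
It follows that $\xx_{j,*}(u)=O(\la_j^{n/2-1})$, which tends to $0$. For large $j$, the restriction of $u$ to $(0,t_j]$ therefore lies in $\mathcal X_\delta$, and so it is the fixed point on that interval.

In particular, two strong solutions that agree at some time also agree shortly afterwards. By continuity they agree at all later times. The solution of Proposition \ref{p:FP} is strong on $[t_j,T]$, so the second claim follows as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:Main} and \ref{t:Cap}]
Write $\e_*(M)$ for the constant of Proposition \ref{p:FP}. Set $\e_1=\e_*(M+1)$, and let $\e_0\le\min(\e_*(M),\e_1)$. Let $\eta=\be+u$ be the solution obtained with $\e=\e_0$. By \eqref{bar}, \eqref{sup} and \eqref{ubound},
\[
\|\nabla\eta\|_{L^\infty}\le M+C\e_0,\qquad\|\eta-\eta_0\|_{L^\infty}\les\e_0t^{1/n},\qquad\|\nabla^2\eta\|_{L^\infty}\les\e_0t^{-1/n}.
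\]
Also $\omega(\eta(t),r)\les\omega(\eta_0,r)+\e_0$ for every $r$. So \eqref{Class} holds, with the original $r_0$, once $\e_0$ and $T$ are small. Proposition \ref{p:Sob} gives $(iii)$, and in particular $\eta\in C([0,T];H^1)$.

\emph{Smoothness.} Fix $m'>m$ and $\tau_0>0$. The functions $\eta(\tau)$, $\tau_0\le\tau<T$, are bounded in $H^1\cap W^{2,\infty}$. So Proposition \ref{p:FP} applies to them with both indices $m$ and $m'$, with $\e$ as small as we like, and with a lifespan $T'$ independent of $\tau$. For small $\e$, the fixed point of index $m'$ lies in the ball of index $m$, by \eqref{ubound}. The two fixed points therefore agree. By Lemma \ref{l:Strong}, the corresponding solution is $\eta(\tau+\cdot)$. Hence $\eta\in C((0,T];H^{m'})$ for every $m'$. Now \eqref{Eq}, \eqref{DN2} and \eqref{DN3} show that $\p_t\eta$ is continuous for $t>0$ in every $H^k$. This completes $(i)$.

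\emph{Uniqueness.} Let $\eta$ be any classical solution on $[0,T_1]$ that satisfies \eqref{Class}. All its values satisfy the hypotheses of Proposition \ref{p:FP}, with $(M,\e,h,L)$ replaced by $M+1$, $\e_1$, $h/2$ and any bound for $\sup_t\|\eta(t)\|_{H^1}$. Let $\delta$ and $T'\le T_1/2$ correspond to these parameters. For $0<\tau\le T_1/2$ the solution $\eta(\tau+\cdot)$ is strong. So Lemma \ref{l:Strong} shows that
\[
u_\tau(t)=\eta(\tau+t)-\varphi_{t^{1/n}}*\eta(\tau)
\]
belongs to $\mathcal X_\delta$ on $(0,T']$. As $\tau\to0$, $u_\tau$ converges to $\eta-\be$ in $C^1(\overline{I_j};H^k)$ for all $j$ and $k$. Hence $\eta-\be\in\mathcal X_\delta$, and it is the unique fixed point. Thus two such solutions agree near $t=0$. By Lemma \ref{l:Strong} they agree on $[0,T_1]$.
\end{proof}

\subsection{Uniqueness in the energy space}\label{s:Unique}
In this subsection $d=1$ and $n=5$.

\begin{proof}[Proof of Theorem \ref{t:Sob}]
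For $s>\frac32$, $H^s$ embeds in $C^{1,\beta}$ for some $\beta>0$. So \eqref{Data} holds with $M,L,r_0$ depending only on $s$, a bound for $\|\eta_0\|_{H^s}$, and the physical constants. For $s=\frac32$, \eqref{omega} and the observation after it show that \eqref{Data} holds with fixed parameters on a neighborhood of $\eta_0$. Existence and Lipschitz dependence now follow from Theorem \ref{t:Main} and \eqref{Stab2}.

For uniqueness, let $\eta_1,\eta_2\in Z^{3/2}(T)$ be solutions with the same datum, with slopes bounded by some $M$, and at distance greater than $h$ from $\Gamma$. Put $u=\eta_1-\eta_2$ and $\G_i=\G(\eta_i)$.

\emph{Step 1: choice of scale.} Let $\e$ be small in terms of $(M,\sigma,\mu^\pm)$. Both trajectories are compact in $H^{3/2}$. So there is $r_0$ with $\omega(\eta_i(t),r_0)\le\e/2$ for all $t$. For almost every $t$, define
\[
\la=\la(t)=c_1\big(1+\|\eta_1\|_{H^4}+\|\eta_2\|_{H^4}\big)^{-2/5}.
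\]
Then $\la^{-5}\in L^1(0,T)$. By \eqref{GN1},
\[
\la\|\p_x^2\eta_i\|_{L^\infty}+\la^2\|\p_x^3\eta_i\|_{L^\infty}\les c_1\qquad(c_1\le1).
\]
We take $c_1\le r_0/4$ so small that both interfaces are $(\e,\la)$-flat with $m=\frac32$, and that $C_*\la^{1/4}\le\e$ in \eqref{R}.

In the rest of this proof, $|f|_k=\|\jb{\la D}^kf\|_{L^2}$. Taking $L^2$ norms in Proposition \ref{p:DN} gives
\begin{equation}\label{U1}
\la|\G_if|_{3/2}\les|f|_{5/2},\qquad\la\big|\G_if-\mu^{-1}|D|f\big|_{3/2}\les\e^{1/8}|f|_{5/2}.
\end{equation}
By \eqref{Etame}, $\|P(\eta_i)\|_{L^2}\le C_*\la^{-5/2}$. So the formula $(\mathcal N(\eta_i),f)=(P(\eta_i),\G_if)$ defines $\mathcal N(\eta_i)\in H^{-5/2}$, with norm at most $C_*\la^{-7/2}$. This is the meaning of \eqref{Eq} in $Z^{3/2}$. It agrees with \eqref{Gdef} when $P(\eta_i)\in H^{1/2}$.

We have $\p_tu\in L^{10/7}H^{-5/2}$, and $u\in L^5H^{5/2}$ by interpolation. Since $\frac7{10}+\frac15<1$, mollification in $x$ justifies the identity
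\begin{equation}\label{U2}
\frac12\frac d{dt}\|u\|_{L^2}^2=-\sigma\big(\E(\eta_1)-\E(\eta_2),\G_1u\big)-\gamma(u,\G_1u)-\big(P(\eta_2),(\G_1-\G_2)u\big).
\end{equation}

\emph{Step 2: the principal term.} Let $a_1=a(\p_x\eta_1)$. By \eqref{Elastic1},
\[
\E(\eta_1)-\E(\eta_2)=(a_1u_{xxx}+r)_x,\qquad|r|\les\la^{-2}|u_x|+\la^{-1}|u_{xx}|.
\]
The functions $a_1$ and $a_1^{\pm1/2}$ are bounded and have derivatives $\les\la^{-1}$. So they are bounded multipliers for $|\cdot|_{\pm1/2}$. Hence \eqref{U1} gives
\[
\big(\E(\eta_1)-\E(\eta_2),\G_1u\big)\ge-\mu^{-1}(a_1u_{xxx},|D|u_x)-C\la^{-5}\big(\e^{1/8}|u|_{5/2}^2+|u|_2|u|_{5/2}\big).
\]
Integrate by parts, and apply \eqref{Cal} with $b=\sqrt{a_1}$. This yields
\[
-(a_1u_{xxx},|D|u_x)\ge\big\||D|^{1/2}(bu_{xx})\big\|_{L^2}^2-C\la^{-5}|u|_2^2\ge\la^{-5}\big(c|u|_{5/2}^2-C|u|_2^2\big).
\]

\emph{Step 3: the other terms.} By \eqref{U1}, $|\gamma(u,\G_1u)|\le C_*\la^{-1}|u|_0|u|_{5/2}$. By \eqref{DN4} and \eqref{DN3},
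\[
\la|(\G_1-\G_2)u|_{-1}\les[u]_\la|u|_1,\qquad\la|(\G_1-\G_2)u|_{3/2}\les[u]_\la|u|_{5/2}.
\]
Also $[u]_\la\les\la^{-3/2}|u|_{5/2}$, by scaling. Interpolating between the two bounds, we get
\[
\big|\big(P(\eta_2),(\G_1-\G_2)u\big)\big|\le C_*\la^{-5}|u|_{5/2}^{7/5}|u|_1^{3/5}.
\]
For small $\e$, \eqref{U2} therefore gives
\[
\frac d{dt}\|u\|_{L^2}^2\le\la^{-5}\Big(-c|u|_{5/2}^2+C_*|u|_2|u|_{5/2}+C_*|u|_{5/2}^{7/5}|u|_1^{3/5}\Big)\le C_*\la^{-5}\|u\|_{L^2}^2 .
\]
The last step uses interpolation and Young's inequality. Since $\la^{-5}$ is integrable, Gronwall's lemma gives $u=0$.
\end{proof}

\section{Global solutions of the Hele-Shaw flow with an elastic interface}\label{s:Global}

This section proves Theorem \ref{t:Global}. The first part uses the scaling, and the second uses the decay of the energy.

\subsection{The scale-invariant problem}
For $\la\ge1$, the datum $\la^{-1}\eta_0(\la\,\cdot)$ satisfies \eqref{Data} with $r_0=h=1$, with the same $M$, and with $L=1+\|\eta_0\|_{H^1}$. So Theorem \ref{t:Main} gives a lifespan $T$ independent of $\la$. Scaling back, we get a classical solution on $[0,\la^5T]$ with datum $\eta_0$. It satisfies \eqref{Class} with $r_0=1$, and it satisfies the scale-invariant bound $\|\nabla^2\eta(t)\|_{L^\infty}\le Ct^{-1/5}$. By Theorem \ref{t:Main}$(ii)$, these solutions extend one another. Letting $\la\to\infty$ proves $(i)$. \qed

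\subsection{The stable planar problem}
For small $\delta_1\le1$ we have $\|\eta_0\|_{L^\infty}<h$. So Theorem \ref{t:Main} applies with $L=1$, and it gives $\|\eta\|_{Z^1(T)}\le C_*\delta_1$. Hence $\|\eta(\tau)\|_{H^2}\le C'\delta_1$ at some time $\tau\in(0,T]$. Here and below $C'$ is independent of $\delta_1$.

For $t>0$, the energy $\mathcal E=\sigma\mathcal W(\eta)+\frac\gamma2\|\eta\|_{L^2}^2$ satisfies
\[
\frac{d\mathcal E}{dt}=-\big(\G(\eta)P(\eta),P(\eta)\big)\le0 .
\]
As long as $\|\eta_x\|_{L^\infty}\le1$, $\mathcal E$ is comparable to $\|\eta\|_{H^2}^2$, because $\gamma>0$. On any such interval starting at $\tau$, we thus have $\|\eta(t)\|_{H^2}\le C'\delta_1$. For small $\delta_1$ this implies $\|\eta_x\|_{L^\infty}\le\frac12$ and $\|\eta\|_{L^\infty}<h$. By continuity, these bounds persist for as long as the solution exists. Theorem \ref{t:Sob}$(i)$ with $s=2$ then extends the solution by time steps of a fixed length. This proves $(ii)$. \qed

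\appendix
\section{Local norms and product estimates}\label{s:A}

Sobolev spaces on balls and half-balls carry the restriction norm. A partition of unity gives, for $k\ge0$ and fixed $a\ge1$,
\begin{gather}
\|N_kf\|_{L^2}\approx\|\jb{\la D}^kf\|_{L^2},\label{L2}\\
\|f(x+\la\,\cdot)\|_{H^k(B_a)}\les\int_{B_{a+1}}N_kf(x+\la y)\,dy.\label{Cover}
\end{gather}
For \eqref{Cover}, note that $B_{1/2}(y')\subset B_1(y)$ whenever $|y-y'|<\frac12$. The same argument works with an $L^2$ norm in time inside each local norm.

Let $\mathfrak m(\xi)$ be smooth away from $0$ and homogeneous of integer degree $l\ge1$. Then
\begin{equation}\label{Mult}
\la^lN_k(\mathfrak m(D)f)\les J_\la*N_{k+l}f\le K_\la*N_{k+l}f\les\wt N_{k+l}f,
\end{equation}
and the first constant is bounded by a fixed $C^r$ norm of $\mathfrak m$ on the unit sphere. To prove this, take $\la=1$ and $x=0$, and split $f$ with a cutoff equal to $1$ on $B_2$. Use Plancherel's theorem and \eqref{Cover} for the near part. For the far part, use that the kernel is smooth and homogeneous of degree $-d-l$ away from $0$.

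We use the following classical estimates.

\emph{Products and compositions} \cite{BCD}. Let the domain be a ball, a half-ball or a half-space, and let $k$ exceed half its dimension. Then $H^k\cdot H^l\subset H^l$ for $0\le l\le k$, and
\begin{equation}\label{Prod}
\|fg\|_{H^k}\les\|f\|_{L^\infty}\|g\|_{H^k}+\|g\|_{L^\infty}\|f\|_{H^k}.
\end{equation}
For smooth $\Psi$, Moser's estimate states that $\|\Psi(f)-\Psi(0)\|_{H^k}\le C(\|f\|_{L^\infty})\|f\|_{H^k}$. The map $f\mapsto\Psi(f)-\Psi(0)$ is Lipschitz on bounded subsets of $H^k$.

\emph{Gagliardo--Nirenberg inequalities} \cite{Ni}. On $\M$, for integers $1\le a\le S$,
\begin{equation}\label{GN}
\|\nabla^af\|_{L^{2S/a}}\les\|f\|_{L^\infty}^{1-a/S}\|\nabla^Sf\|_{L^2}^{a/S}.
\end{equation}
For $d=1$ and $a=1,2$,
\begin{equation}\label{GN1}
\|\p_x^af\|_{L^\infty}\les\|f\|_{L^\infty}^{1-2a/5}\|\p_x^3f\|_{L^2}^{2a/5}.
\end{equation}

\emph{Traces in time} \cite{LM}. On $B_1$ or on $\M$, for a fixed bounded interval $I$,
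\begin{equation}\label{Trace}
\|u\|_{C(\bar I;H^{m+n/2})}\les\|u\|_{L^2(I;H^{m+n})}+\|\p_tu\|_{L^2(I;H^m)}.
\end{equation}

\emph{Calder\'on's commutator estimate} \cite{Ca}. On $\R$ or $\mathbb T$,
\begin{equation}\label{Cal}
\big\|[\,|D|,b\,]f\big\|_{L^2}\les\|b_x\|_{L^\infty}\|f\|_{L^2}.
\end{equation}

\emph{Meyers' estimate} \cite{Me}. Let $A$ be bounded, measurable and uniformly elliptic, and let $\dv(A\nabla w)=0$ in the unit ball. Then the $L^{p_0}$ norm of $\nabla w$ on the ball of radius $\frac12$ is at most $C$ times its $L^2$ norm on the unit ball. Here $p_0>2$ and $C$ depend only on the dimension and the ellipticity.

\section{Elliptic and parabolic estimates}\label{s:B}

Let $\B_r$ be the ball of radius $r$ about $0$ in $\R^{d+1}$, with variable $X=(x,z)$. Write $H^k_\pm(U)=H^k(U\cap\{z>0\})\oplus H^k(U\cap\{z<0\})$. Given $k>\frac{d+1}2$ and $r_*\ge4$, set
\[
S_a(G)=\|G\|_{H^k_\pm(\B_a)}+\|\jb X^{-d/2-1/4}G\|_{L^2(\B_{r_*})}.
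\]

\begin{lemma}\label{l:Ell}
Let $A$ and $A^0$ be symmetric matrix fields on $\B_{r_*}$ with eigenvalues in $[\nu,\nu^{-1}]$. Assume that $A^0$ is constant on each side of $z=0$, and that
\[
\|A-A^0\|_{H^k_\pm(\B_3)}\le\e,\qquad|\nabla A|\le\e/|z|\quad\text{for }z\ne0 .
\]
Let $w\in H^1(\B_{r_*})$ solve $\dv(A\nabla w)=\dv F$. If $\e$ is small in terms of $(d,k,\nu)$, then for $a=1,2$,
\begin{equation}\label{EllEst}
S_a(\nabla w)\les S_{a+1}(F)+r_*^{-d/2-1/4}\|\nabla w\|_{L^2(\B_{r_*})}.
\end{equation}
The constant depends only on $(d,k,\nu)$. The same estimate holds on the lower half-ball for solutions that vanish on $z=0$.
\end{lemma}

\begin{proof}
The half-ball case reduces to the other one by reflection. If $\mathsf S(x,z)=(x,-z)$, extend $w$, $A$ and $F$ by $-w\circ\mathsf S$, $\mathsf S(A\circ\mathsf S)\mathsf S$ and $-\mathsf SF\circ\mathsf S$.

\emph{Step 1: the unit scale.} We show that
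\begin{equation}\label{Loc}
\|\nabla w\|_{H^k_\pm(\B_a)}\les\|F\|_{H^k_\pm(\B_{a+1})}+\|\nabla w\|_{L^2(\B_{a+1})}.
\end{equation}
On $\R^{d+1}$, the $H^1$ solution of $W-\dv(A^0\nabla W)=G_0-\dv G_1$ satisfies
\[
\|W\|_{H^{l+1}_\pm}\les\|G_0\|_{H^{l-1}_\pm}+\|G_1\|_{H^l_\pm},\qquad l\ge1 .
\]
For integer $l$, tangential derivatives are bounded by the energy estimate, and normal derivatives are then read off from the equation on each side. Other values of $l$ follow by interpolation.

Extend $A-A^0$ from each half of $\B_3$ to the corresponding half-space, with $H^k$ norm $\les\e$. The extension is a multiplier of norm $\les\e$ on $H^l_\pm$ for $0\le l\le k$. By a Neumann series, the estimate above holds with $A$ in place of $A^0$, for $1\le l\le k$.

Normalize $w$ to have mean zero on $\B_{a+1}$. For $\chi\in C_c^\infty(\B_{a+1})$, the function $W=\chi w$ solves the equation with coefficient $A$ and
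\[
G_0=\chi w-\nabla\chi\cdot(A\nabla w-F),\qquad G_1=\chi F+wA\nabla\chi .
\]
So its $H^{l+1}_\pm$ norm is controlled by the $H^l_\pm$ norms of $F$ and $w$ on a ball containing the support of $\chi$. Use nested cutoffs for $l=1,2,\dots,\lfloor k\rfloor,k$, starting from Poincar\'e's inequality. This proves \eqref{Loc}.

\emph{Step 2: passing from one scale to the next.} For $r\le r_*$ put
\[
e(r)=r^{-d-1}\int_{\B_r}|\nabla w|^2,\qquad e_F(r)=r^{-d-1}\int_{\B_r}|F|^2 .
\]
Let $\bar A=A(0,\pm r/2)$ for $\pm z>0$. Join a point $(x,z)\in\B_{r/2}$ vertically to $(x,\pm r/2)$ on the same side of $z=0$, and then horizontally to $(0,\pm r/2)$. This gives $|A-\bar A|\le\e\big(1+\log\frac r{2|z|}\big)$ on $\B_{r/2}$. So every $L^p$ average of $|A-\bar A|$ over $\B_{r/2}$, with $p<\infty$, is at most $C_p\e$.

Let $w_1$ solve $\dv(A\nabla w_1)=0$ in $\B_r$ with boundary value $w$. Let $w_2$ solve $\dv(\bar A\nabla w_2)=0$ in $\B_{r/2}$ with boundary value $w_1$. Energy estimates, together with H\"older's inequality and Meyers' estimate for $w_1$, give
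\begin{gather*}
\int_{\B_r}|\nabla(w-w_1)|^2\les r^{d+1}e_F(r),\\
\int_{\B_{r/2}}|\nabla(w_1-w_2)|^2\les\int_{\B_{r/2}}|A-\bar A|^2|\nabla w_1|^2\les\e^2r^{d+1}e(r).
\end{gather*}
Apply \eqref{Loc} to $\bar A$ after rescaling, and use the Sobolev embedding. This gives $|\nabla w_2|^2\les e(r)$ on $\B_{r/4}$. Hence, for $0<\theta\le\frac14$,
\[
e(\theta r)\le C_0(1+\theta^{-d-1}\e^2)\,e(r)+C_0\theta^{-d-1}e_F(r).
\]

\emph{Step 3: summation.} Choose $\theta$ with $4C_0\theta^{1/2}\le1$, and then require $\e^2\le\theta^{d+1}$. For $\varsigma_l=\theta^lr_*$ we get
\[
\varsigma_{l+1}^{1/2}e(\varsigma_{l+1})\le\tfrac12\varsigma_l^{1/2}e(\varsigma_l)+C\varsigma_l^{1/2}e_F(\varsigma_l).
\]
Summing over the finitely many $l\geq0$ with $\varsigma_l\ge1$, we obtain
\[
\sum_l\varsigma_l^{1/2}e(\varsigma_l)\les r_*^{1/2}e(r_*)+\sum_l\varsigma_l^{1/2}e_F(\varsigma_l).
\]
On $\B_{r_*}$, the function $\sum_l\varsigma_l^{-d-1/2}\mathbf 1_{\B_{\varsigma_l}}$ is comparable to $\jb X^{-d-1/2}$. So this is the weighted part of \eqref{EllEst}. It controls the last term of \eqref{Loc}, which gives the other part.
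\end{proof}

The second lemma uses the notation of Section \ref{s:Spaces}. Note that $\mathcal Y\subset L^1([0,T];L^2)$, because $\|F\|_{L^1(I_i;L^2)}\les\la_i\yy_{i,2}(F)$.

\begin{lemma}\label{l:Par}
Let $\mathfrak m(\xi)\ge c|\xi|^n$ be smooth away from $0$ and homogeneous of degree $n$. Let $F\in\mathcal Y$ and $u(t)=\int_0^te^{-(t-\tau)\mathfrak m(D)}F(\tau)\,d\tau$. Put $F_i=\la_i^{n-1}|N_mF|_i$. Then, for all $j$ and $x$,
\[
\la_j^{-1}\big|N_{m+n}u+t_jN_m(\p_tu)\big|_j(x)\les\sum_{i\ge j}2^{j-i}\,(J_{\la_j}*F_i)(x).
\]
The constant depends on $\mathfrak m$ only through $c$ and finitely many derivatives on the unit sphere.
\end{lemma}

\begin{proof}
By translation and scaling we may take $x=0$ and $\la_j=1$. Let $\chi\in C_c^\infty(B_3)$ equal $1$ on $B_2$. On $(0,1]$, split $F=F'+F''$ with $F'=\chi\mathbf 1_{I_j\cup I_{j+1}}F$. Split $u=u'+u''$ accordingly. By Plancherel's theorem in $x$, Young's inequality in $t$, and \eqref{Cover},
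\[
\|u'\|_{L^2(0,1;H^{m+n})}+\|\p_tu'\|_{L^2(0,1;H^m)}\les\|F'\|_{L^2H^m}\les\int_{B_4}(F_j+F_{j+1})\,dy .
\]

The kernel $\mathcal K$ of $e^{-t\mathfrak m(D)}$ satisfies
\[
|\nabla^l\mathcal K(t,y)|+t|\p_t\nabla^l\mathcal K(t,y)|\les t\,(t^{1/n}+|y|)^{-d-n-l}.
\]
By scaling, it suffices to check the bound on $\nabla^l\mathcal K$ at $t=1$. There it follows from a dyadic decomposition in $\xi$, because $|\nabla^a(e^{-\mathfrak m}-1)|\les|\xi|^{n-a}$ near $0$.

The support of $F''$ is separated from $I_j\times B_1$, either in time or in space. So on $I_j\times B_1$, the spatial derivatives of $u''$ and $\p_tu''$ of any fixed order are bounded by
\[
C\int_0^1\!\!\int J(y)|F(\tau,y)|\,dy\,d\tau\les\sum_{i\ge j}\la_i^n\la_i^{1-n}\int J(y)F_i(y)\,dy .
\]
Here we used $|F|\les N_mF$ and the Cauchy--Schwarz inequality in time. Since $\la_i=2^{j-i}$, the lemma follows.
\end{proof}

\end{document}
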